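\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\htop}{h_{top}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\title[Entropy of pure mixing maps of Peano continua]{Pure mixing maps of Peano continua other than graphs realize every positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a nondegenerate Peano continuum that is not a graph, every $\alpha\in(0,\infty]$ is the topological entropy of a mixing, non-exact map with dense periodic points. The value $0$ occurs if and only if the continuum has no free arc. In contrast, there are Peano continua on which all exact maps have infinite entropy.
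\end{abstract}

\maketitle

\section{Introduction}

The topology of a space can force its chaotic maps to have large entropy, and it can rule out such maps altogether. For Peano continua the question of existence was settled recently. Karasov\'a and Vejnar \cite{KV} found an exact map with dense periodic points on each of them. Karasov\'a, Kowalewski and Oprocha \cite{KKO} then obtained, on each nondegenerate one, a map with dense periodic points which is \textit{pure mixing}, that is, mixing and not exact. Their maps factor through an interval. They have entropy at least $\log(3)/2$, and no upper bound is given. Their paper ends by asking for the infimum of entropy of transitive, mixing, exact and pure mixing maps on a given Peano continuum. Typical maps do not help here, since on manifolds and many other spaces a typical chain transitive map has infinite entropy \cite{KKO2}.

Most known answers concern dimension one. On a graph, the entropy of pure mixing maps is bounded away from zero \cite{HKO}. Baldwin \cite{Bal} asked whether the infimum for transitive maps is zero on every nondegenerate dendrite that is not a tree. \v{S}pitalsk\'y \cite{Sp} proved this, even for exact maps, when no subtree contains all free arcs; see \cite{Sp2} for totally regular continua and \cite{BS} for Devaney chaotic maps of some manifolds. Kwietniak, Oprocha and Tomaszewski \cite{KOT} realized every entropy in $(0,\infty]$ by a pure mixing map of the Gehman dendrite. They suggested that the same should hold for all dendrites with infinitely many endpoints.

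The value zero is more delicate. A mixing map of a space with a free arc has positive entropy \cite{DSS}. The universal dendrite carries a weakly mixing map of zero entropy \cite{BFK}, but that map is not mixing and its periodic points are not dense. Kwietniak and Wierzbowski \cite{KW} asked whether a dendrite map can be mixing, have dense periodic points and have zero entropy.

We determine the possible entropies of pure mixing maps on all Peano continua other than graphs.

\begin{thm}\label{thm:main}
Let $X$ be a nondegenerate Peano continuum that is not a graph, and let $\alpha\in[0,\infty]$. Then $X$ admits a pure mixing map with dense periodic points and topological entropy $\alpha$ if and only if $\alpha>0$ or $X$ contains no free arc.
\end{thm}

\begin{cor}\label{cor:main}
On every nondegenerate Peano continuum $X$ there is a pure mixing map with dense periodic points and finite entropy. The infimum of the entropies of such maps is positive if and only if $X$ is a graph.
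\end{cor}

Thus, outside the class of graphs, the infima asked for in \cite{KKO} are zero for transitive, mixing and pure mixing maps. Both questions on dendrites have positive answers; for the second, apply Theorem~\ref{thm:main} to the universal dendrite. We do not determine the infimum for exact maps in general, but Theorem~\ref{thm:exact} shows that it can be infinite. The same theorem shows that a mixing map of the square which factors through an interval has infinite entropy, so the method of \cite{KKO} cannot give Corollary~\ref{cor:main}.

Our construction borrows three ideas. Modifying a map on open sets where it is constant is the technique of \cite{KV}. Lowering entropy by sending orbits through many branches of a star or comb is familiar from \cite{AKLS,Sp}. Estimating entropy by the growth of variation goes back to \cite{MS}.

\section{Preliminaries}

Maps are continuous, and $C(X)$ is the space of selfmaps of a compact metric space $(X,d)$ with the uniform metric. We write $B(x,r)$ for open balls and $S(x,r)=\{y:d(x,y)=r\}$ for spheres. A \textit{path} is a map $\gamma\colon[0,1]\to X$, and we use the same letter for its image. The reversal of $\gamma$ is $\bar\gamma$, and $\gamma*\gamma'$ is a concatenation. A path is \textit{nowhere constant} if it is constant on no nondegenerate interval. We will use Banach's indicatrix theorem: for continuous $u\colon[0,1]\to\mathbb R$ the function $y\mapsto\#u^{-1}(y)$ is measurable, and its integral is the total variation $\Var u$.

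\subsection{Dynamical systems}
A map $f\in C(X)$ is \textit{mixing} if, for all nonempty open $U,V$, the set $f^n(U)$ meets $V$ for all large $n$. It is \textit{exact} if each nonempty open set is mapped onto $X$ by some iterate. A set is $(n,\eps)$\textit{-separated} if any two of its points satisfy $\max_{0\le k\le n}d(f^k(x),f^k(y))\ge\eps$. For compact $K\subset X$ let $s(n,\eps,K)$ be the largest size of such a subset of $K$, and put
\[
h(f,K)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log s(n,\eps,K),\qquad \htop(f)=h(f,X).
\]
The next three lemmas are standard; for the first, compare \cite{GW}.

\begin{lem}\label{lem:gdelta}
For every $\alpha$, the set $\{f\in C(X):\htop(f)\le\alpha\}$ is a $G_\delta$ set.
\end{lem}

\begin{proof}
For a finite open cover $\mathcal U$, let $N_n(f)$ be the least number of products of $n$ members of $\mathcal U$ needed to cover the compact set $\{(x,f(x),\dots,f^{n-1}(x)):x\in X\}$. A cover that works for $f$ works for all nearby maps. So $h(f,\mathcal U)=\inf_n\frac1n\log N_n(f)$ is upper semicontinuous in $f$. Finally, $\htop(f)=\sup_k h(f,\mathcal U_k)$ for any sequence of such covers with mesh tending to $0$.
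\end{proof}

\begin{lem}\label{lem:bowen}
If every orbit of $f$ meets one of the compact sets $K_1,K_2,\dots$, then $\htop(f)=\sup_i h(f,K_i)$.
\end{lem}

\begin{proof}
Let $h^B$ be Bowen's entropy of arbitrary subsets. By \cite[Propositions 1 and 2]{Bow}, $h^B(X)=\htop(f)$, $h^B(f(Y))=h^B(Y)$ and $h^B(\bigcup_i Y_i)=\sup_i h^B(Y_i)$. Its definition gives $h^B(K)\le h(f,K)$ for compact $K$. Now use $X=\bigcup_{i,n}f^{-n}(K_i)$.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $Y\subset X$ be compact, $g\in C(Y)$ and $f\in C(X)$. Suppose that $Q$ is countable and $f(x)=g(x)$ whenever $g(x)\notin Q$. Then $\htop(f)\ge\htop(g)$.
\end{lem}

\begin{proof}
An ergodic measure $\mu$ of $g$ with positive entropy has no atoms, so $\mu(g^{-1}(Q))=0$. Hence $f=g$ almost everywhere, and $\mu$ is $f$-invariant with the same entropy. Apply the variational principle.
\end{proof}

\subsection{Peano continua}
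A \textit{Peano continuum} is a compact, connected, locally connected metrizable space. It is the image of a path, and it is a finite union of arbitrarily small Peano continua \cite[Chapter VIII]{Nad}. We always equip it with a convex metric \cite[Theorem 8]{Bing}. Any two distinct points $x,y$ are then joined by a \textit{geodesic}, that is, a path with $d(\gamma(s),\gamma(t))=|s-t|\,d(x,y)$.

A \textit{graph} is a continuum that is a finite union of arcs meeting only at endpoints. A \textit{tree} is a graph without simple closed curves. A nondegenerate continuum is a graph if and only if all its points have finite Menger order and all but finitely many have order at most $2$ \cite[Theorem 9.10]{Nad}. An arc in $X$ is \textit{free} if removing its endpoints leaves an open subset of $X$, which we call an \textit{open free arc}. An arc that contains a nonempty open set $O$ has a free subarc inside $O$.

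The necessity statements in our results come from the following known facts.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item A mixing map of a continuum with a free arc has positive entropy \cite[Theorem C]{DSS}.
\item For each graph there is a positive lower bound for the entropies of its pure mixing maps \cite{HKO}.
\end{enumerate}
\end{thm}

\section{Paths in Peano continua}

Until the end of the proof of Theorem~\ref{thm:main}, $X$ is a nondegenerate Peano continuum that is not a graph. We distinguish two cases and define a dense open set $\Omega$ in each.

\textit{Case I: every nonempty open set contains a free arc.} Let $\Omega$ be the union of a maximal family of pairwise disjoint open free arcs.

\textit{Case II: some nonempty open set $W$ contains no free arc.} Let $\Omega=X$. Note that every arc meets $W$ in a nowhere dense set.

\begin{lem}\label{lem:comb}
There are a point $p$, lying in $W$ in Case II, points $s_k\in\Omega\setminus\{p\}$ and geodesics $\sigma_k$ from $p$ to $s_k$, $k\ge1$, such that
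\[
d(p,s_{k+1})<d(p,s_k)/2\qquad\text{and}\qquad s_k\notin\sigma_j\ \text{ for } j\ne k.
\]
Moreover, any two distinct points of $X$ are joined by a geodesic containing only finitely many $s_k$.
\end{lem}

\begin{proof}
Choose $p$ so that no tree in $X$ is a neighborhood of $p$. In Case II any $p\in W$ will do. In Case I such a point exists, since otherwise compactness and the characterization above would make $X$ a graph.

Choose $s_1$ and $\sigma_1$ arbitrarily. Suppose that $T=\sigma_1\cup\dots\cup\sigma_k$ is a tree. The open set $B(p,d(p,s_k)/2)\setminus T$ is nonempty, so it contains a point $s_{k+1}\in\Omega$. Follow a geodesic from $s_{k+1}$ towards $p$ until it first meets $T$, say in $\sigma_j$, and continue to $p$ along $\sigma_j$. The result is a geodesic; let $\sigma_{k+1}$ be its reversal. It is too short to contain $s_1,\dots,s_k$, and $T\cup\sigma_{k+1}$ is a tree. This completes the induction.

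A geodesic missing $p$ contains finitely many $s_k$. Any other geodesic consists of one or two geodesics issuing from $p$. If one of these contains some $s_k$, take the least such $k$ and replace the part between $p$ and $s_k$ by $\sigma_k$.
\end{proof}

For $x\ne y$ fix a geodesic $[x,y]$ as in the lemma, with $[p,s_k]=\sigma_k$.

\begin{lem}\label{lem:cover}
There are nondegenerate Peano continua $K_k$ converging to $\{p\}$ with $\bigcup_k K_k=X\setminus\{p\}$. In Case I there are also nowhere constant paths $\kappa_k\supset K_k$ starting at $p$, with $\diam\kappa_k\to0$, such that $\kappa_k$ contains finitely many $s_j$ and $x\mapsto\#\kappa_k^{-1}(x)$ is bounded on each compact subset of $\Omega$.
\end{lem}

\begin{proof}
Cover each nonempty set $\{x:2^{-n-1}\le d(x,p)\le2^{-n}\}$, $n\in\mathbb Z$, by finitely many nondegenerate Peano continua that meet it and have diameter less than $2^{-n-1}$. These are the $K_k$.

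In Case I take a path $\kappa$ with image $K_k$. After collapsing its intervals of constancy, we may assume that it is nowhere constant. For each component $L$ of $\kappa^{-1}(\Omega)$, the set $\kappa(\overline L)$ is a subarc of a free arc. Replace $\kappa|_{\overline L}$ by a map with the same image and the same values at the endpoints, made of at most three injective pieces. The diameters of these images tend to $0$, so the result is a path with image $K_k$. It is still nowhere constant. Given a compact $A\subset\Omega$, only finitely many $L$ meet $\kappa^{-1}(A)$, so the new path has bounded multiplicity on $A$. To obtain $\kappa_k$, precede it by $[p,\kappa(0)]$.
\end{proof}

Fix a countable dense set $Z\subset\Omega\setminus\{p\}$ containing all $s_k$. We next choose a countable set $Q\ni p$ disjoint from $Z$. By \textit{basic paths} we mean the geodesics $[x,y]$ with $x,y\in Q\cup Z$ and, in Case I, the paths $\kappa_k$. We require that $\gamma^{-1}(Q)$ be dense in $[0,1]$ for every basic $\gamma$. To achieve this, start with $\{p\}$. For each basic path available so far and each rational interval, add a point of the image of that interval outside $Z$; the image is uncountable, so this is possible. Repeat countably many times. The resulting set $Q$ is dense in $X$.

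Let $\Pa=\{\eta_1,\eta_2,\dots\}$ consist of all finite concatenations of basic paths and their reversals. Each $\eta_i$ contains finitely many $s_k$. Choose balls $U_k$ centered at $s_k$, of radius less than $d(p,s_k)/4$, such that $U_k$ misses the compact set $\bigcup_{j\ne k}\sigma_j$ and misses every $\eta_i$ with $i\le k$ and $s_k\notin\eta_i$. These balls are pairwise disjoint, their closures miss $p$, and the sets $\sigma_k\cup U_k$ converge to $\{p\}$.

We call a set \textit{confined} if it meets only finitely many $U_k$. Paths in $\Pa$, singletons and compact sets missing $p$ are confined, whereas $X$ is not.

\begin{defn}
For a path $\gamma$ and $x\in X\setminus Q$ put $m_\gamma(x)=\#\gamma^{-1}(x)$. A function $w\colon X\setminus Q\to[0,\infty]$ is a \textit{weight} if $w\le c\,(m_{\eta_1}+\dots+m_{\eta_n})$ for some finite $c$ and $n$.
\end{defn}

Note that $m_{\gamma*\gamma'}\le m_\gamma+m_{\gamma'}$. The set on which a weight is positive is confined. If $X$ has no free arc, this set is also nowhere dense. We use the convention $0\cdot\infty=0$.

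\begin{lem}\label{lem:radii}
For each $z\in Z$ there is a Cantor set $E_z\subset[0,\infty)$ containing $0$ such that $S(z,r)\cap Q=\emptyset$ for $r\in E_z$, and
\[
\|w\|_z:=\sup_{r\in E_z}\ \sum_{x\in S(z,r)}w(x)<\infty\quad\text{for every weight } w.
\]
\end{lem}

\begin{proof}
For a basic path $\gamma$ put $n_\gamma(r)=\#\{t:d(\gamma(t),z)=r\}$. We claim that for some $r_0>0$ every $n_\gamma$ is finite almost everywhere on $[0,r_0]$ and is bounded near $0$.

In Case I choose $r_0$ so that the closed ball of radius $r_0$ about $z$ lies in one of the open free arcs forming $\Omega$. Geodesics from $z$ to points of this ball run along that arc, so $S(z,r)$ has at most two points for $r\le r_0$. By Lemma~\ref{lem:cover}, $n_\gamma$ is bounded on $[0,r_0]$. In Case II, $\gamma$ is a geodesic. If $z\in\gamma$, then $n_\gamma\le2$. Otherwise $n_\gamma$ vanishes near $0$, and it is integrable because $t\mapsto d(\gamma(t),z)$ is Lipschitz. This proves the claim.

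There are countably many basic paths. Hence for each $j\ge0$ we can choose constants $c_{\gamma,j}$ so large that
\[
\{r\in(2^{-j-1}r_0,2^{-j}r_0): n_\gamma(r)\le c_{\gamma,j}\text{ for all basic }\gamma\}
\]
has positive measure. Inside this set choose a Cantor set avoiding the countably many distances from $z$ to points of $Q$. Let $E_z$ be the union of these Cantor sets and $\{0\}$. Each $n_\gamma$ is bounded on $E_z$, as required.
\end{proof}

The functional $\|\cdot\|_z$ is monotone, subadditive and positively homogeneous. If $\gamma$ is a geodesic ending at $z$, then $\|m_\gamma\|_z\le1$.

\section{Proof of Theorem~\ref{thm:main}}

We first build a surjection under which every point eventually falls on $p$. We then modify it repeatedly, by arbitrarily small amounts, to create the orbits required for mixing and dense periodicity. Weights control the entropy at each stage, and Lemma~\ref{lem:gdelta} carries the bound to the limit.

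\begin{defn}
A map $f\in C(X)$ is a \textit{step map} if $f(p)=p$, $f(Q)\subset Q$, $f$ is constant near each point of $Q\setminus\{p\}$, and the orbit of each point of $Q$ contains $p$. A \textit{plateau} of $f$ is a ball $B$ with center in $Z$ such that $p\notin\overline B$ and $f|_B$ is constant.
\end{defn}

The value of a step map on a plateau belongs to $Q$, since $Q$ is dense. For a map $f$ with $f(Q)\subset Q$ and a function $w\colon X\setminus Q\to[0,\infty]$, put
\[
f_*w(y)=\sum_{f(x)=y}w(x)\qquad(y\in X\setminus Q).
\]
Then $f_*m_\gamma=m_{f\circ\gamma}$. In particular, $f_*m_\gamma=0$ if $\gamma\in\Pa$ and $f$ is constant on $\gamma$. We write $f\preceq g$ if $g(x)=f(x)$ whenever $f(x)\notin Q$. This relation is transitive, and since $f(Q)\subset Q$,
\begin{equation}\label{eq:persist}
f\preceq g\ \text{ and }\ f^n(x)\notin Q\quad\Longrightarrow\quad g^n(x)=f^n(x).
\end{equation}
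Put $D_n=2^{-n}\mathbb Z\cap[0,1)$ and $D=\bigcup_{n\ge0}D_n$.

\begin{lem}\label{lem:insert}
Let $B$ be a plateau of a step map $f$, with center $z$ and value $q$, and let $\gamma\in\Pa$ start at $q$. After an increasing reparametrization of $\gamma$, there is a nonincreasing map $\theta\colon[0,\infty)\to[0,1]$ such that $\phi=\theta(d(\cdot,z))$ vanishes off a compact subset of $B$, the formula
\[
\tilde f=\gamma\circ\phi\ \text{ on }B,\qquad \tilde f=f\ \text{ on }X\setminus B
\]
defines a step map with $f\preceq\tilde f$, and:
\begin{enumerate}
\item\label{i:level} for each $t\in[0,1]\setminus D$ there is $r\in E_z$ with $\phi^{-1}(t)=S(z,r)$;
\item\label{i:cover} $\tilde f(z)=\gamma(1)$, and $\tilde f(A\cap B)=\gamma$ for every connected $A\ni z$ not contained in $B$;
\item\label{i:flat} each point of $Q\cap\gamma((0,1))$ is the value of $\tilde f$ on a nonempty open subset of $B$;
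\item\label{i:weight} $\tilde f_*w\le f_*w+\|\one_Bw\|_z\,m_\gamma$ for every weight $w$.
\end{enumerate}
\end{lem}

We say that $\tilde f$ arises by \textit{inserting} $\gamma$ in $B$, and we call $\phi$ a \textit{bump} with center $z$.

\begin{proof}
Choose a countable dense set $T\subset(0,1)$ with $\gamma(T)=Q\cap\gamma((0,1))$, and reparametrize so that $T=D\setminus\{0\}$. This does not change $m_\gamma$.

For $t\in D$ let $e(t)$ be the first point of the sequence $\gamma(t),f(\gamma(t)),\dots$ that lies in $B$, if there is one. Then $e(t)\in Q$, so $e(t)\ne z$. The point $e(0)$ does not exist: otherwise $q$ would be periodic, hence equal to $p$, while $p\notin B$. Let $R_n$ be the finite set of the positive numbers $d(z,e(t))$, $t\in D_{n+1}$.

Let $\rho$ be the radius of $B$. Since $E_z$ is perfect and contains $0$, we can choose sets $[0,\rho)\supset C_0\supset C_1\supset\cdots$ such that:
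\begin{itemize}
\item $C_n$ is a union of $2^n$ disjoint closed intervals of length at most $2^{-n}$, two in each interval of $C_{n-1}$ when $n\geq 1$;
\item the interior of each of these intervals meets $E_z$;
\item $0\in C_n$ and $C_n\cap R_n=\emptyset$.
\end{itemize}
Then $C=\bigcap_n C_n\subset E_z$. Let $\nu$ be the probability measure giving mass $2^{-n}$ to each interval of $C_n$, and put $\theta(r)=\nu([r,\infty))$. This function is continuous and locally constant off $C$. We have $\theta(0)=1$ and
\begin{equation}\label{eq:height}
\theta(r)\in D_n\quad\text{for } r\notin C_n.
\end{equation}
Every value in $[0,1]\setminus D$ is taken exactly once, at a point of $C$. Every value in $D\setminus\{0\}$ is taken on an interval. These facts and the intermediate value theorem for $d(\cdot,z)$ give \eqref{i:level}--\eqref{i:flat}. If $y\notin Q$, then $\gamma^{-1}(y)$ misses $D$, and
\[
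\tilde f_*w(y)=f_*w(y)+\sum_{t\in\gamma^{-1}(y)}\ \sum_{x\in B,\ \phi(x)=t}w(x).
\]
So \eqref{i:weight} follows from \eqref{i:level}.

The map $\tilde f$ is continuous, fixes $p$ and satisfies $f\preceq\tilde f$. Near each point of $Q$ the bump $\phi$ is constant, with value in $D$. Hence $\tilde f(Q)\subset Q$, and $\tilde f$ is constant near each point of $Q\setminus\{p\}$.

It remains to see that points of $Q$ reach $p$ under $\tilde f$. We first show this for $\gamma(t)$, $t\in D_n$, by induction on $n$. If $e(t)$ does not exist, the orbit of $\gamma(t)$ is unchanged. Otherwise $n\ge1$ and the new orbit still reaches $e(t)$. Since $d(z,e(t))\notin C_{n-1}$, formula \eqref{eq:height} gives $\tilde f(e(t))\in\gamma(D_{n-1})$, and the inductive hypothesis applies. The orbit of any other point of $Q$ is either unchanged or reaches $\gamma(D)$.
\end{proof}

A family $\Phi$ of bumps \textit{determines} a map $f$ if $f(x)=f(y)$ whenever $\phi(x)=\phi(y)$ for all $\phi\in\Phi$. If $\Phi$ determines $f$, then $\Phi\cup\{\phi\}$ determines $\tilde f$, because $\tilde f=f$ where $\phi=0$ and $\tilde f=\gamma\circ\phi$ where $\phi>0$.

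\begin{lem}\label{lem:seed}
There is a step map $f_0$, determined by a family of bumps, such that:
\begin{enumerate}
\item\label{s:even} $f_0=p$ outside $\bigcup_jU_{2j}$;
\item\label{s:nil} each confined set has a confined image and is sent into $\{p\}$ by some iterate;
\item\label{s:weight} $(f_0)_*$ maps weights to weights;
\item\label{s:back} each $y\ne p$ has a backward orbit converging to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find confined sets $Y_k\supset K_k\cup\{p\}$, with $\diam Y_k\to0$, that have the following property.
\begin{itemize}
\item[($*$)] For every large $j$ there is a map $g\colon X\to Y_k$, equal to $p$ off a compact subset of $U_j$ and determined by bumps, with $g(U_j)\supset K_k$. On a neighborhood of each $\eta_n$, the map $g$ agrees with a map obtained from the constant map $p$ by finitely many insertions.
\end{itemize}
In Case I put $Y_k=\kappa_k$. Starting from the constant map, insert $\kappa_k$ in $U_j$.

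In Case II put $\rho=\dist(p,K_k)/3$. Choose pairwise disjoint finite sets $N_n\subset Q$, $n\ge1$, with $N_n$ at Hausdorff distance less than $2^{-n}\rho$ from $K_k$. Let $\beta$ be the concatenation of the loops $[p,q]*\overline{[p,q]}$, $q\in N_1$. For $q\in N_n$ let $\beta_q$ be the concatenation of the loops $[q,q']*\overline{[q,q']}$ over all $q'\in N_{n+1}$ with $d(q,q')<2^{1-n}\rho$. Each $q\in N_n$ has such a $q'$, and each $q'\in N_{n+1}$ occurs for some $q$. All these loops lie in
\[
Y_k=\beta\cup\{x:\dist(x,K_k)\le2\rho\}.
\]
This set is confined, and $\diam Y_k\to0$.

Let $j$ be so large that $U_j\subset W$. At step $0$, starting from the constant map, insert $\beta$ in $U_j$. At step $n\ge1$ choose, for each $q\in N_n$, a plateau with value $q$ that lies in a ball used at step $n-1$ and whose closure misses $\eta_1\cup\dots\cup\eta_n$. This is possible by Lemma~\ref{lem:insert}\eqref{i:flat}, since these paths are nowhere dense in $W$. The chosen plateaus have different values, so they are disjoint. Insert $\beta_q$ in the plateau with value $q$.

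Step $n$ changes the map by at most $2^{1-n}\rho$, so the maps converge uniformly to some $g\colon X\to Y_k$. The image before step $n$ contains $N_n$, hence $g(X)\supset K_k$. The bumps used determine $g$. From step $n$ on, nothing changes outside the finitely many balls of step $n$, whose closures miss $\eta_n$. This proves ($*$).

Now choose even numbers $j_1<j_2<\cdots$ such that ($*$) provides a map $g_k$ for $j=j_k$, and
\begin{equation}\label{eq:triangular}
U_{j_k}\cap(Y_1\cup\dots\cup Y_k)=\emptyset.
\end{equation}
Put $f_0=g_k$ on $U_{j_k}$ and $f_0=p$ elsewhere. This map is continuous because $\diam Y_k\to0$. It satisfies \eqref{s:even} and is determined by the bumps of all the $g_k$ together.

Suppose that a set misses $U_{j_i}$ for all $i>k$, where $k\ge1$. Its image lies in $Y_1\cup\dots\cup Y_k$, which by \eqref{eq:triangular} misses $U_{j_i}$ for all $i\ge k$. This gives \eqref{s:nil}. Each point of $Q$ lies on some $\eta_n$, so ($*$) and \eqref{s:nil} show that $f_0$ is a step map. By ($*$) and Lemma~\ref{lem:insert}\eqref{i:weight}, each $(g_k)_*m_{\eta_n}$ is a weight. As $\eta_n$ is confined, $(f_0)_*m_{\eta_n}$ is a finite sum of these, which gives \eqref{s:weight}.

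Finally, a point of $K_k$ has a preimage in $U_{j_k}$. This preimage lies in some $K_{k'}$, and $k'>k$ by \eqref{eq:triangular}. Repeating the argument gives \eqref{s:back}.
\end{proof}

From now on the two cases need not be distinguished. A \textit{model} is a map obtained from $f_0$ by finitely many insertions. An index $j$ is \textit{spare} for a model $f$ if $f=p$ on $\sigma_j\cup U_j$.

\begin{lem}\label{lem:model}
Every model $f$ is a step map determined by a family of bumps. Moreover:
\begin{enumerate}
\item\label{m:spare} all large odd indices are spare;
\item\label{m:conf} confined sets have confined images;
\item\label{m:orbit} every orbit meets a path of $\Pa$;
\item\label{m:source} for each nonempty open $V$ and each $\eps>0$, the orbit of some point of $Q\cap B(p,\eps)$ meets $V\setminus\{p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties in the first assertion are preserved by insertions. The map $f$ equals $f_0$ outside finitely many balls whose closures miss $p$, and it sends these balls into finitely many paths of $\Pa$. So \eqref{m:spare}--\eqref{m:orbit} follow from Lemma~\ref{lem:seed}. For \eqref{m:source} take $y\in V\setminus Q$. By \eqref{eq:persist}, a backward $f_0$-orbit of $y$ is also a backward $f$-orbit. Thus the open set $B(p,\eps)\cap f^{-n}(V\setminus\{p\})$ is nonempty for some $n$, and so it meets $Q$.
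\end{proof}

\begin{defn}
Let $\lambda>1$. A model $f$ is \textit{$\lambda$-tame} if
\[
G_fw:=\sum_{k\ge0}\lambda^{-k}f_*^kw
\]
is a weight for every weight $w$.
\end{defn}

A $\lambda$-tame model is $\lambda'$-tame for all $\lambda'>\lambda$. The set on which $G_fw$ is positive does not depend on $\lambda$. The map $f_0$ is $\lambda$-tame for every $\lambda>1$, since by Lemma~\ref{lem:seed} the series is a finite sum of weights.

\begin{lem}\label{lem:entropy}
If $f$ is a $\lambda$-tame model, then $\htop(f)\le\log\lambda$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:bowen} and~\ref{lem:model}\eqref{m:orbit}, it suffices to bound $h(f,\gamma)$ for $\gamma\in\Pa$. For a bump $\phi$ with center $z$, the indicatrix theorem and Lemma~\ref{lem:insert}\eqref{i:level} give
\begin{equation}\label{eq:var}
\Var(\phi\circ f^k\circ\gamma)\le\|f_*^km_\gamma\|_z\le\lambda^k\|G_fm_\gamma\|_z,
\end{equation}
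and $\|G_fm_\gamma\|_z$ is finite by Lemma~\ref{lem:radii}.

Fix $\eps>0$. The set of pairs $(x,y)$ with $d(f(x),f(y))\ge\eps$ is compact, and each such pair is distinguished by a bump. So there are bumps $\phi_1,\dots,\phi_l$ and $\delta>0$ such that $\sum_i|\phi_i(x)-\phi_i(y)|\ge\delta$ for all these pairs.

Let $t_1<\dots<t_s$ be parameters of the points of an $(n,\eps)$-separated subset of $\gamma$. By uniform continuity, the number of consecutive pairs separated at time $0$ is at most a constant $c$ independent of $n$. Every other consecutive pair is separated at a time $k+1$ with $0\le k<n$. Therefore
\[
(s-1-c)\,\delta\le\sum_{k<n}\sum_{i\le l}\Var(\phi_i\circ f^k\circ\gamma),
\]
and \eqref{eq:var} gives $s=O(\lambda^n)$.
\end{proof}

All further modifications have the following form. A \textit{chain} for a model $f$ is a sequence of pairwise disjoint plateaus $B_1,\dots,B_n$, with centers $z_i$ and values $q_i$, such that for each $i<n$:
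\begin{itemize}
\item $q_i\notin B_{i+1}$;
\item $f$ is constant on $\gamma_i:=[q_i,z_{i+1}]$;
\item $\gamma_i$ misses $B_j$ for $j\ne i+1$.
\end{itemize}
Let $\gamma_n\in\Pa$ start at $q_n$. To \textit{close the chain by} $\gamma_n$ means to insert $\gamma_i$ in $B_i$ for $i=1,\dots,n$ in turn. By Lemma~\ref{lem:insert}\eqref{i:cover}, the resulting model $\tilde f$ satisfies
\begin{equation}\label{eq:chain}
\tilde f(z_i)=\gamma_i(1),\quad \tilde f(B_i)=\gamma_i\quad(i\le n),\qquad \tilde f(\gamma_i)\supset\gamma_{i+1}\quad(i<n).
\end{equation}
The next criterion counts first returns, in the spirit of the rome method of \cite{BGMY}.

\begin{lem}\label{lem:chain}
In this situation, suppose that $f$ is $\lambda$-tame and put $b_j=\|\one_{B_j}G_fm_{\gamma_n}\|_{z_j}$. If
\begin{equation}\label{eq:return}
\sum_{j=1}^nb_j\lambda^{j-n-1}<1,
\end{equation}
then $\tilde f$ is $\lambda$-tame.
\end{lem}

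\begin{proof}
Let $w$ be a weight and put $a_j=\|\one_{B_j}G_fw\|_{z_j}<\infty$. Given $c\ge0$, define $c_0=0$ and $\lambda c_j=c_{j-1}+a_j+b_jc$ for $1\le j\le n$. Then $c_n=\sum_j\lambda^{j-n-1}(a_j+b_jc)$. By \eqref{eq:return} we can choose $c$ so that $c_n=c$. Put
\[
u=w+\sum_{i=1}^nc_im_{\gamma_i},\qquad v=G_fu.
\]
Both are weights. For $i<n$ we have $G_fm_{\gamma_i}=m_{\gamma_i}$, and $\gamma_i$ is a geodesic that ends at $z_{i+1}$ and misses the other balls. Hence
\[
\|\one_{B_j}v\|_{z_j}\le a_j+c_{j-1}+b_jc_n=\lambda c_j.
\]
Lemma~\ref{lem:insert}\eqref{i:weight} now gives $\tilde f_*v\le f_*v+\lambda\sum_jc_jm_{\gamma_j}$, so
\[
w+\lambda^{-1}\tilde f_*v\le u+\lambda^{-1}f_*v=v.
\]
Iterating this inequality shows that every partial sum of $G_{\tilde f}w$ is at most $v$. Thus $G_{\tilde f}w$ is a weight.
\end{proof}

\begin{lem}\label{lem:mix}
Let $f$ be a $\lambda$-tame model and let $U,V$ be nonempty open sets. Arbitrarily close to $f$ there is a $\lambda$-tame model $\tilde f\succeq f$ such that:
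\begin{enumerate}
\item $\tilde f$ has a periodic point in $U\setminus Q$;
\item some point $v\in V\setminus Q$ belongs to $\tilde f^t(U)$ for all large $t$.
\end{enumerate}
If $X$ has no free arc and $f$ is $\lambda$-tame for all $\lambda>1$, then $\tilde f$ can be chosen $\lambda$-tame for all $\lambda>1$.
\end{lem}

\begin{proof}
Fix $\eps>0$. We close two chains.

\textit{The first chain makes all late images of some $\sigma_k$ meet $V$.} By Lemma~\ref{lem:model}\eqref{m:source}, there are $y\in Q\cap B(p,\eps)$ and $m\ge0$ with $f^m(y)\in V\setminus\{p\}$. The continuum $f^m([p,y])$ is nondegenerate and meets $V$. It therefore meets $V$ in an uncountable set, so it contains a point $v\in V\setminus Q$.

Put $\beta=[p,y]*\overline{[p,y]}$. Choose a spare index $k$ so large that $\sigma_k\subset B(p,\eps)$ and the weight $G_fm_\beta$ vanishes on $U_k$. Close the one-term chain $U_k$ by $\beta*\sigma_k$, and call the result $g$. Here $b_1\le\|m_{\sigma_k}\|_{s_k}\le1$, so $g$ is $\lambda$-tame by Lemma~\ref{lem:chain}. Its distance from $f$ is at most $\eps$. Lemma~\ref{lem:insert}\eqref{i:cover} gives $g(\sigma_k)\supset[p,y]\cup\sigma_k$. Together with \eqref{eq:persist}, this yields
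\begin{equation}\label{eq:always}
v\in g^t(\sigma_k)\quad\text{for all }t>m.
\end{equation}

\textit{The second chain leads from $U$ to $\sigma_k$ and back to $U$.} Choose $x_1\in Q\cap B(p,\eps)$ whose $g$-orbit meets $U\setminus\{p\}$. This orbit is $x_1,\dots,x_l,p,p,\dots$, with distinct points $x_i\ne p$. Choose pairwise disjoint balls $P_i$ centered at $x_i$, of radius less than $\eps$, such that $p\notin\overline{P_i}$ and $g$ is constant on $P_i$. We may assume that $P_{i_0}\subset U$ for some $i_0$.

Put $\beta'=\sigma_k*\bar\sigma_k*[p,x_1]$. For $i\le l$ choose a ball $B_i\subset P_i\setminus\{x_i\}$ with center $z_i\in Z$. If $X$ has no free arc, then $G_gm_{\beta'}$ vanishes off a nowhere dense set, and we also require that it vanish on these balls. Let $\gamma=\beta'*[x_1,z_1]$.

For a number $N\ge1$ to be specified, choose $N$ distinct indices $j$, spare for $g$, so large that
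\[
\sigma_j\cup U_j\subset B(p,\eps)\setminus(P_1\cup\dots\cup P_l)\quad\text{and}\quad G_gm_\gamma=0\text{ on }U_j.
\]
List the corresponding balls $U_j$ as $B_{l+1},\dots,B_n$, where $n=l+N$. Then $B_1,\dots,B_n$ is a chain for $g$. Indeed, $\gamma_i=[x_{i+1},z_{i+1}]\subset P_{i+1}$ for $i<l$, and $\gamma_i=\sigma_j$ when $i\ge l$ and $B_{i+1}=U_j$. Close this chain by $\gamma$ to obtain $\tilde f$. Its distance from $g$ is at most $2\eps$.

We have $b_j=0$ for $j>l$, while $b_1,\dots,b_l$ are finite and independent of $N$. So \eqref{eq:return} holds for large $N$, and $\tilde f$ is then $\lambda$-tame. If $X$ has no free arc, the inequality $G_gm_\gamma\le G_gm_{\beta'}+m_{[x_1,z_1]}$ gives $b_1\le1$ and $b_j=0$ for $j>1$. Then $N=1$ works for every $\lambda>1$. None of the other choices depends on $\lambda$, which proves the last assertion of the lemma.

By \eqref{eq:chain}, the points $z_1,\dots,z_n$ form a periodic orbit, and $z_{i_0}\in U\setminus Q$. Also $\tilde f^{\,n-i_0+1}(U)\supset\gamma\supset\sigma_k$. Since $v\notin Q$, statement \eqref{eq:always} remains true for $\tilde f$ by \eqref{eq:persist}. Hence $v\in\tilde f^t(U)$ for all large $t$.
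\end{proof}

\begin{lem}\label{lem:horseshoe}
Let $f$ be a $\lambda$-tame model and $\delta>0$. Arbitrarily close to $f$ there is a $\lambda$-tame model $\tilde f\succeq f$ with $\htop(\tilde f)>\log\lambda-\delta$.
\end{lem}

\begin{proof}
Choose positive integers $M,N$ with $\log\lambda-\delta<\frac1N\log M<\log\lambda$. For distinct spare indices $j_1,\dots,j_N$, the balls $U_{j_1},\dots,U_{j_N}$ form a chain. Close it by the path $\sigma_{j_1}*\bar\sigma_{j_1}*\sigma_{j_1}*\cdots$ with $M$ factors. If the indices are large, the result $\tilde f$ is close to $f$. We have $b_1\le M<\lambda^N$ and $b_j=0$ for $j>1$, so $\tilde f$ is $\lambda$-tame.

For $i<N$ the map $\tilde f$ sends $\sigma_{j_i}$ monotonically onto $\sigma_{j_{i+1}}$. Therefore $\tilde f^N$ maps the arc $\sigma_{j_1}$ onto itself with $M$ monotone laps, each covering the whole arc. This horseshoe gives $N\htop(\tilde f)\ge\log M$.
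\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Theorem~\ref{thm:known}. Assume that it holds. Fix a compact set $K\not\ni p$ with nonempty interior, and let
\[
\mathcal G=\{f\in C(X):\htop(f)\le\alpha\text{ and }f^t(K)\ne X\text{ for all }t\}.
\]
Each condition $f^t(K)\ne X$ is open. So by Lemma~\ref{lem:gdelta} we can write $\mathcal G=\bigcap_{n\ge1}\mathcal O_n$ with $\mathcal O_n$ open. By Lemma~\ref{lem:model}\eqref{m:conf}, every model of entropy at most $\alpha$ belongs to $\mathcal G$. Enumerate the ordered pairs of nonempty members of a countable base of $X$.

We construct models $f_0\preceq f_1\preceq\cdots$ and closed sets $C(X)=\mathcal B_0\supset\mathcal B_1\supset\cdots$, with $f_n$ in the interior of $\mathcal B_n$. If $0<\alpha<\infty$, put $\lambda_n=e^\alpha$. If $\alpha=\infty$, put $\lambda_n=e^n$. In both cases obtain $f_n$ from $f_{n-1}$ by applying Lemma~\ref{lem:mix} to the $n$th pair and then Lemma~\ref{lem:horseshoe}, with $\lambda=\lambda_n$ and $\delta=1/n$. If $\alpha=0$, then $X$ has no free arc. We then apply only Lemma~\ref{lem:mix}, keeping $f_n$ $\lambda$-tame for all $\lambda>1$.

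In each case we take $f_n$ in the interior of $\mathcal B_{n-1}$. Lemma~\ref{lem:entropy} gives $f_n\in\mathcal G$. So we can choose a closed ball $\mathcal B_n\subset\mathcal B_{n-1}\cap\mathcal O_n$ centered at $f_n$, of positive radius at most $2^{-n}$.

The maps $f_n$ converge to a map $f\in\bigcap_n\mathcal B_n\subset\mathcal G$. Thus $f$ is not exact and $\htop(f)\le\alpha$. If $f_n(x)\notin Q$, then $f_m(x)=f_n(x)$ for all $m\ge n$. Hence $f_n\preceq f$ for every $n$. By \eqref{eq:persist}, both conclusions of Lemma~\ref{lem:mix} hold for $f$ and every pair of basic open sets. So $f$ is mixing and has dense periodic points. Finally, if $\alpha>0$, Lemma~\ref{lem:monotone} gives
\[
\htop(f)\ge\htop(f_n)>\log\lambda_n-1/n
\]
for every $n\ge1$. Therefore $\htop(f)=\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorems~\ref{thm:main} and~\ref{thm:known}, we only need one suitable map of finite entropy on each graph $X$. A standard countable Markov construction provides it (compare \cite{HKO}).

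Take a non-cut point $p$. Subdivide $X\setminus\{p\}$ into a connected infinite simplicial graph of bounded degree whose edges converge to $\{p\}$, and parametrize each edge by $[0,1]$. For each edge $e$ choose a walk from its initial to its terminal vertex that uses precisely $e$ and the edges adjacent to it. The lengths of these walks can be kept between $2$ and a constant $L$. Let $f$ map $e$ along its walk at constant speed, and put $f(p)=p$. Then $f$ is continuous and $f^{-1}(p)=\{p\}$, so $f$ is not exact.

Each edge splits into at most $L^n$ pieces of order $n$, which have parameter length at most $2^{-n}$ and are mapped affinely onto edges by $f^n$. Given edges $e,e'$, for all large $n$ some piece of $e$ of order $n$ is mapped onto $e'$. Since every nonempty open set contains a piece, $f$ is mixing. Every piece also contains a subarc that some iterate maps affinely onto the edge containing it, so periodic points are dense.

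Given $\eps>0$, there is $k$ such that every subarc of an edge with parameter length at most $2^{-k}$ has diameter less than $\eps$. A piece of order $n+k$ then contains at most one point of an $(n,\eps)$-separated set. Thus $h(f,e)\le\log L$ for each edge $e$. Lemma~\ref{lem:bowen}, applied to the edges and $\{p\}$, gives $\htop(f)\le\log L$.
\end{proof}

\section{Final remarks on infinite entropy}

We finish with two situations in which entropy cannot be finite. Both rest on a theorem of Bobok \cite{Bob}.

\begin{thm}\label{thm:bobok}
If every point of a compact interval has at least $m\ge2$ preimages under a selfmap $F$ of that interval, then $\htop(F)\ge\log m$.
\end{thm}

\begin{thm}\label{thm:exact}
\begin{enumerate}
\item Let $X$ be a square with an arc attached by one endpoint. Then every exact selfmap of $X$ has infinite entropy.
\item Let $X$ be a square. Then every mixing map of the form $g\circ f$, with $f\colon X\to[0,1]$ and $g\colon[0,1]\to X$, has infinite entropy.
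\end{enumerate}
\end{thm}

\begin{proof}
We begin with an observation used in both parts. Let $X'$ be either the space in (1) or $[0,1]$. Let $J=[a,b]$ be an arc in the interior of the attached arc, or in $(0,1)$, respectively. Let $r\colon X'\to J$ be the retraction that collapses the two components of $X'\setminus(a,b)$ to $a$ and $b$.

Suppose that $H\in C(X')$ satisfies $H|_J=u\circ\gamma$, where $\gamma\colon J\to X$ and $u\colon X\to X'$. Suppose also that $\gamma(J)$ contains a disc $Y$ for which $u(Y)$ is a neighborhood of $J$. We claim that $\htop(H)=\infty$.

The fibers of $r\circ u|_Y$ over $a$ and $b$ are infinite. Every other fiber disconnects $Y$, so it is infinite too. Hence all fibers of $F=r\circ H|_J$ are infinite, and $\htop(F)=\infty$ by Theorem~\ref{thm:bobok}. Since $H(x)=F(x)$ whenever $F(x)\notin\{a,b\}$, Lemma~\ref{lem:monotone} proves the claim.

For (1), let $f$ be exact and let $Y$ be the square. Choose $n$ with $f^n(J)=f^n(Y)=X$. Apply the claim to $H=f^{2n}$, with $\gamma=f^n|_J$ and $u=f^n$.

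For (2), we may assume that $f$ is onto. The interval map $T=f\circ g$ is then a factor of $g\circ f$, so it is mixing. The map $g$ is onto, and by Baire's theorem $g(J)$ contains a disc $Y$ for some compact interval $J\subset(0,1)$. As $g\circ f$ is mixing, $f(Y)$ is a nondegenerate interval. Hence $T^n(f(Y))$ is a neighborhood of $J$ for some $n$. Apply the claim to $H=T^{n+1}$, with $\gamma=g|_J$ and $u=T^n\circ f$. It gives $\htop(g\circ f)\ge\htop(T)=\infty$.
\end{proof}

On the square with an arc attached, pure mixing maps therefore realize every entropy in $(0,\infty]$, while exact maps, which exist by \cite{KV}, realize only $\infty$. This reverses the situation on graphs containing a circle, where exact maps reach lower entropies than pure mixing ones \cite{HKO}. We leave the following part of the question of \cite{KKO} open.

\begin{que}
Let $X$ be a nondegenerate Peano continuum that is not a tree. Must the infimum of the entropies of its exact maps be either $0$ or $\infty$?
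\end{que}

\end{document}
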